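\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\dee}{{\rm d}}
\newcommand{\RN}{{\mathbb R}^N}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the solvability criteria for\\ the fast diffusion equation with a power-type source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige and Miyake obtained sharp necessary conditions and sharp sufficient conditions on the initial data
for the solvability of $\partial_t u=\Delta u^m+u^p$, where $0<m<1<p$.
We give short, elementary proofs of all their theorems, including the estimates for the solutions.
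The source term is removed by composing a convex function with the backward flow of $\xi'=\xi^p$.
One argument then covers the subcritical, critical, and supercritical cases,
without De Giorgi iteration, Morrey-type energy estimates, or H\"older estimates for singular equations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%
Let $N\ge1$, $0<m<1<p$, and $T\in(0,\infty]$.
This paper is concerned with nonnegative solutions of the equation
\begin{equation}
\tag{E}\label{eq:E}
\partial_t u=\Delta u^m+u^p\quad\mbox{in}\quad\RN\times(0,T),
\end{equation}
and with the question of how singular $\mu$ can be if the Cauchy problem
\begin{equation}
\tag{P}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u^m+u^p & \quad\mbox{in}\quad\RN\times(0,T),\vspace{3pt}\\
u(\cdot,0)=\mu & \quad\mbox{in}\quad\RN
\end{array}
\right.
\end{equation}
is to have a solution.
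The datum $\mu$ belongs to the class $\mathcal M$ of nonnegative Radon measures on $\RN$,
or to its subclass $\mathcal L$ of nonnegative locally integrable functions. We write
$$
p_m:=m+\frac2N,\qquad \theta:=\frac{p-m}{2(p-1)},\qquad
\kappa_\beta:=N(m-1)+2\beta,\qquad \kappa:=\kappa_1=N(p_m-1),
$$
and
$$
\ell(\sigma):=\log\Big(e+\frac1\sigma\Big),\qquad
\eta(\sigma):=\sigma^N\ell(\sigma)^{\frac N2},\qquad
\Psi_\alpha(\xi):=\xi\,(\log(e+\xi))^\alpha .
$$

The known answer has three parts.
\begin{itemize}
\item[(A)] Every solution has an initial trace, whose mass in a ball obeys a universal bound.
When $p=p_m$, this bound decays logarithmically with the radius.
\item[(B)] When $p<p_m$, the same bound with a small constant is sufficient for solvability.
When $p\ge p_m$, a slightly stronger condition of Morrey type is sufficient.
\item[(C)] When $p\ge p_m$, assertions (A) and (B) determine the strongest admissible point singularity up to a constant factor.
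\end{itemize}
For the semilinear case $m=1$, see \cite{BP,HI,KY,RS}.
The case $1\le m<p$ was treated by Andreucci and DiBenedetto~\cite{AD} and, in sharp form, by Ishige, Miyake, and Sato~\cite{IMS}.
The case $0<m<1$ is due to Ishige and Miyake~\cite{IM}, whose proof is the only one we know.

Most of the work in \cite{IM} goes into (B).
It uses an $L^\infty$ estimate obtained by De Giorgi iteration,
and two energy estimates from \cite{IMS} that absorb the source into a gradient term by means of Morrey-type norms.
A continuity argument for two quantities is then run separately in each of the three ranges of $p$,
and the H\"older theory of singular parabolic equations is used to pass to the limit.
Our purpose is to prove the results of \cite{IM} in full without this machinery.
Apart from textbook analysis, we use only the classical solvability of \eqref{eq:P} for smooth, uniformly positive data.
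This fact is stated in Section~3 and is needed in \cite{IM} as well.

Solutions are understood as in \cite{IM}.
\begin{definition}
\label{def:1.1}
Let $0\le u\in L^p_{\rm loc}(\RN\times[0,T))$. For $\phi\in C^{2;1}_c(\RN\times[0,T))$, put
$$
I_\tau(\phi):=\int_\tau^T\!\!\int_{\RN}(-u\,\partial_t\phi-u^m\Delta\phi-u^p\phi)\,\dee x\,\dee t.
$$
\begin{itemize}
\item[{\rm(1)}] The function $u$ solves \eqref{eq:E} if $I_\tau(\phi)=\int_{\RN}u(\tau)\phi(\tau)\,\dee x$ for all such $\phi$ and almost all $\tau\in(0,T)$.
\item[{\rm(2)}] The function $u$ solves \eqref{eq:P} if $I_0(\phi)=\int_{\RN}\phi(0)\,\dee\mu$ for all such $\phi$.
\end{itemize}
\end{definition}

The letter $C$ stands for positive constants, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.
We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\RN)$ and $B(z,\sigma)$ for an open ball.
For $f\in\mathcal L$, and likewise for measures, let
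$$
[f]_\sigma:=\sup_{z\in\RN}\frac1{|B(z,\sigma)|}\int_{B(z,\sigma)}f\,\dee x.
$$
Covering a large ball by small ones, we find $C=C(N)$ such that
\begin{equation}
\label{eq:cover}
C^{-1}[f]_{L\sigma}\le[f]_\sigma\le L^N[f]_{L\sigma}\quad\mbox{for $\sigma>0$ and $L\ge1$}.
\end{equation}

The following results are those of \cite{IM}, with the same numbering. The first makes (A) precise.
\begin{theorem}
\label{thm:1.1}
{\rm(1)} If $u$ solves \eqref{eq:E} with $T<\infty$, then there is exactly one $\nu\in\mathcal M$ such that
\begin{equation}
\label{eq:trace}
\operatorname*{ess\,lim}_{t\to+0}\int_{\RN}u(t)\psi\,\dee x=\int_{\RN}\psi\,\dee\nu\quad\mbox{for all $\psi\in C_c(\RN)$}.
\end{equation}
With $C=C(N,m,p)$, it satisfies
\begin{equation}
\label{eq:nec}
\sup_{z\in\RN}\nu(B(z,\sigma))\le
\left\{
\begin{array}{ll}
C\sigma^{N-\frac2{p-m}} & \mbox{if $p\ne p_m$},\vspace{3pt}\\
C\ell(\sigma/T^\theta)^{-\frac N2} & \mbox{if $p=p_m$},
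\end{array}
\right.
\qquad 0<\sigma\le T^\theta.
\end{equation}
{\rm(2)} Every solution of \eqref{eq:P} solves \eqref{eq:E} and has initial trace $\nu=\mu$.
\end{theorem}
The next three theorems make (B) precise.
\begin{theorem}
\label{thm:1.2}
Assume $p<p_m$.
\begin{itemize}
\item[{\rm(1)}] There are $\delta,C_*>0$, depending only on $N,m,p$, with the following property.
If $T<\infty$, $\mu\in\mathcal M$, and
$\sup_z\mu(B(z,T^\theta))\le\delta T^{\theta(N-\frac2{p-m})}$,
then \eqref{eq:P} has a solution $u$ such that
$$
T^{\frac1{p-1}}[u(t)]_{T^\theta}+T^{\frac1{p-1}-\frac N\kappa}\,t^{\frac N\kappa}\|u(t)\|_\infty\le C_*,\qquad 0<t<T.
$$
\item[{\rm(2)}] For $\mu\in\mathcal M$, solvability of \eqref{eq:P} for some $T>0$ is equivalent to $\sup_z\mu(B(z,1))<\infty$.
\end{itemize}
\end{theorem}
\begin{theorem}
\label{thm:1.3}
Assume $p=p_m$, $\alpha>0$, and $T<\infty$, and put
$$
|||f|||:=\sup_{0<\sigma<T^\theta}\eta\Big(\frac\sigma{T^\theta}\Big)\,
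\Psi_\alpha^{-1}\Big(\big[\Psi_\alpha\big(T^{\frac1{p-1}}f\big)\big]_\sigma\Big).
$$
There are $\delta,C_*>0$, depending only on $N,m,\alpha$, such that for every $\mu\in\mathcal L$ with $|||\mu|||\le\delta$,
problem \eqref{eq:P} has a solution $u$ with
$$
|||u(t)|||+\big(t\,\ell(t/T)\big)^{\frac1{p-1}}\|u(t)\|_\infty\le C_*,\qquad 0<t<T.
$$
\end{theorem}
\begin{theorem}
\label{thm:1.4}
Assume $p>p_m$, $\beta>1$, $\kappa_\beta>0$, and $T\in(0,\infty]$, and put
$$
|||f|||:=\sup_{0<\sigma<T^\theta}\sigma^{\frac2{p-m}}\big[f^\beta\big]_\sigma^{1/\beta}.
$$
There are $\delta,C_*>0$, depending only on $N,m,p,\beta$, such that for every $\mu\in\mathcal L$ with $|||\mu|||\le\delta$,
problem \eqref{eq:P} has a solution $u$ with
$$
|||u(t)|||+t^{\frac1{p-1}}\|u(t)\|_\infty\le C_*,\qquad 0<t<T.
$$
\end{theorem}
The further assumption $\beta<N(p-m)/2$ made in \cite{IM} is not needed here. Assertion (C) reads as follows.
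\begin{corollary}
\label{cor:1.1}
Assume $p\ge p_m$. For $c>0$, let
$$
\mu_c(x):=c|x|^{-N}\ell(|x|)^{-\frac N2-1}\ \mbox{ if $p=p_m$},\qquad
\mu_c(x):=c|x|^{-\frac2{p-m}}\ \mbox{ if $p>p_m$}.
$$
If $c$ is small, then \eqref{eq:P} with $\mu=\mu_c$ is solvable for some $T>0$, and for $T=\infty$ when $p>p_m$.
If $c$ is large, it is solvable for no $T>0$.
\end{corollary}
\begin{remark}
\label{rem:scaling}
If $u$ is a solution on $(0,T)$ with $T<\infty$, then $T^{1/(p-1)}u(T^\theta x,Tt)$ is a solution on $(0,1)$.
This change of variables reduces each of the four theorems with $T<\infty$ to the case $T=1$.
\end{remark}

Here is the idea of the existence proof.
Let $S(t,\xi)$ be the initial value of the solution of $\xi'=\xi^p$ that equals $\xi$ at time $t$.
For a convex function $\Phi$, put $H(t,\xi):=\Phi(S(t,\xi))$.
Since $H$ is constant along the trajectories of the ODE, a smooth positive solution of \eqref{eq:E} satisfies
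$$
\partial_t\big(H(t,u)\big)=H_\xi(t,u)\,\Delta u^m,
$$
and the source has disappeared.
Although $S$ is concave in $\xi$, the function $H$ remains convex as long as $t\xi^{p-1}$ is small compared with $\xi\Phi''(\xi)/\Phi'(\xi)$.
This quotient is constant for $\Phi(\xi)=\xi^\beta$, and it behaves like $\alpha/\log\xi$ at infinity for $\Phi=\Psi_\alpha$.
So the range of convexity is exactly the one described by the $L^\infty$ rates in Theorems~\ref{thm:1.3} and~\ref{thm:1.4}.
While $u$ stays in this range, the local averages of $\Phi(u)$ are controlled as if there were no source (Lemma~\ref{lem:3.1}).
On the other hand, $u$ cannot reach the edge of the range unless one of these averages is large (Lemma~\ref{lem:3.2}).
Hence a solution with small data never leaves it.

Several ingredients come from earlier work.
For $m=1$, the flow of the ODE is a classical source of subsolutions (see Meier~\cite{M}),
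and convex functions of the data are used to build supersolutions in \cite{RS,HI}.
Once the source is removed, Lemma~\ref{lem:3.1} is a version of the local mass estimate of Herrero and Pierre~\cite{HP}.
Lemma~\ref{lem:3.2} combines an inequality of B\'enilan--Crandall type~\cite{BC} with the mean value inequality for a time integral of $u^m$.
It is a local form of the Green function method of Bonforte and V\'azquez~\cite{BV}; see also \cite{HP} and \cite[Sections~3 and~4]{BF}.
From \cite{IM} we keep the approximation by classical solutions, the use of a continuity argument,
and the device of enlarging the ball by a large fixed factor.
Theorem~\ref{thm:1.1} is proved by the test function method \cite{BP,MP}, as in \cite{IM,IMS}.
There we replace the logarithmic cut-off with four parameters by an average of dyadic cut-offs,
of the kind used by Wang and Xiao~\cite{WX} for elliptic inequalities.

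Section~2 contains the proof of Theorem~\ref{thm:1.1}, and Section~3 the two lemmas just described.
In Section~4 we prove one existence result and read off Theorems~\ref{thm:1.2}--\ref{thm:1.4} and Corollary~\ref{cor:1.1}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:1.1}}
%%%%%%%%%%%%%%%%%%%%%%
We first bound the initial data of a solution of \eqref{eq:P}.
\begin{proposition}
\label{prop:2.1}
If \eqref{eq:P} has a solution with $T<\infty$, then \eqref{eq:nec} holds with $\nu=\mu$.
\end{proposition}
{\bf Proof.} We may assume $T=1$.

\smallskip\noindent
\underline{Step 1.}
Let $\psi\in C_c^\infty(\RN\times[0,1))$ with $0\le\psi\le1$.
Fix an integer $k\ge p/(p-1)$ and put $\phi:=\psi^k$.
Then $\psi^{k-1}\le\phi^{1/p}\le\phi^{m/p}$ and $\Delta\phi\ge k\psi^{k-1}\Delta\psi$.
Definition~\ref{def:1.1} and Young's inequality give
\begin{align*}
\int\phi(0)\,\dee\mu+\iint u^p\phi\,\dee x\,\dee t
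&\le k\iint\Big(u\phi^{\frac1p}|\partial_t\psi|+\big(u\phi^{\frac1p}\big)^m|\Delta\psi|\Big)\dee x\,\dee t\\
&\le\iint u^p\phi\,\dee x\,\dee t+C\iint\Big(|\partial_t\psi|^{\frac p{p-1}}+|\Delta\psi|^{\frac p{p-m}}\Big)\dee x\,\dee t.
\end{align*}
Since $u^p\phi$ is integrable, it follows that
\begin{equation}
\label{eq:2.1}
\int\psi(0)^k\,\dee\mu\le C\iint\Big(|\partial_t\psi|^{\frac p{p-1}}+|\Delta\psi|^{\frac p{p-m}}\Big)\dee x\,\dee t.
\end{equation}

\noindent
\underline{Step 2.}
Let $z\in\RN$ and $0<\sigma\le1/2$, and let $n\ge1$ be an integer with $2^n\sigma\le1$. For $0\le j\le n$, put
$$
r_j:=2^j\sigma,\qquad t_j:=\frac1n\,(nr_j^2)^{\frac{p-1}{p-m}},\qquad Q_j:=B(z,r_j)\times[0,t_j).
$$
Then $t_{j+1}=2^{1/\theta}t_j$, and $t_n\le1$ because $m<1$.
Fix $\zeta\in C_c^\infty(B(0,2)\times[0,2^{1/\theta}))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)\times[0,1)$, and take
$$
\psi(x,t):=\frac1n\sum_{j=0}^{n-1}\zeta\Big(\frac{x-z}{r_j},\frac t{t_j}\Big).
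$$
This function equals $1$ on $Q_0$ and has compact support in $Q_n$.
On $Q_{j+1}\setminus Q_j$ only the $j$-th term has nonzero derivatives, so there
$$
|\partial_t\psi|^{\frac p{p-1}}+|\Delta\psi|^{\frac p{p-m}}
\le C(nt_j)^{-\frac p{p-1}}+C(nr_j^2)^{-\frac p{p-m}}\le C(nr_j^2)^{-\frac p{p-m}}.
$$
As $|Q_{j+1}|=Cr_j^Nt_j$, inequality \eqref{eq:2.1} becomes
$$
\mu(B(z,\sigma))\le Cn^{-\frac1{p-m}}\cdot\frac1n\sum_{j=0}^{n-1}r_j^{N-\frac2{p-m}}.
$$
If $p\ne p_m$, take $n=1$.
If $p=p_m$, the right-hand side equals $Cn^{-N/2}$, and we take $n=\lfloor\log_2(1/\sigma)\rfloor\asymp\ell(\sigma)$.
This proves \eqref{eq:nec} for $\sigma\le1/2$, and \eqref{eq:cover} extends it to $\sigma\le1$.
$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:1.1}.}
Let $u$ solve \eqref{eq:E}. Since $u\in L^p_{\rm loc}(\RN\times[0,T))$, we have $I_\tau(\phi)\to I_0(\phi)$ as $\tau\to+0$. Thus
\begin{equation}
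\label{eq:2.2}
\operatorname*{ess\,lim}_{\tau\to+0}\int u(\tau)\phi(\tau)\,\dee x=I_0(\phi).
\end{equation}
Taking $\phi$ independent of $t$ near $t=0$, we see that the limit in \eqref{eq:trace} exists for $\psi\in C_c^\infty(\RN)$.
It is a nonnegative distribution, and hence is given by a unique $\nu\in\mathcal M$.
In particular, the integral of $u(\tau)$ over any ball is essentially bounded as $\tau\to+0$.
This bound extends \eqref{eq:trace} to $\psi\in C_c(\RN)$ by uniform approximation,
and it allows us to replace $\phi(\tau)$ by $\phi(0)$ in \eqref{eq:2.2}.
Therefore $I_0(\phi)=\int\phi(0)\,\dee\nu$.
So $u$ solves \eqref{eq:P} with datum $\nu$, and Proposition~\ref{prop:2.1} gives \eqref{eq:nec}.

Now let $u$ solve \eqref{eq:P}.
Almost every $\tau\in(0,T)$ is a Lebesgue point of $t\mapsto u(t)\in L^1(B(0,j))$ for all $j\in\mathbb N$.
For such $\tau$, use the test function $\phi(x,t)\chi((t-\tau)/h)$,
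where $\chi$ is smooth, $\chi=0$ on $(-\infty,0]$, and $\chi=1$ on $[1,\infty)$.
Letting $h\to+0$, we obtain $I_\tau(\phi)=\int u(\tau)\phi(\tau)\,\dee x$.
Thus $u$ solves \eqref{eq:E}.
Finally, $\int\phi(0)\,\dee\nu=I_0(\phi)=\int\phi(0)\,\dee\mu$ for all $\phi$, so $\nu=\mu$.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for smooth solutions}
%%%%%%%%%%%%%%%%%%%%%%
By a \emph{smooth solution on $[0,\tau]$} we mean a classical solution $u$ of the equation in $\RN\times[0,\tau]$
such that $\inf u>0$ and $u$ and all its derivatives are bounded.
We use the following standard fact.
It follows from the theory of uniformly parabolic equations \cite[Chapters~IV and~V]{LSU}
after truncating the nonlinearities near $0$ and $\infty$.
\begin{itemize}
\item[(S)] Let $u_0\in C^\infty(\RN)$ be bounded together with all its derivatives, and let $\inf u_0>0$.
Then there are $T^*\in(0,\infty]$ and a function $u$ with $u(0)=u_0$ that is a smooth solution on $[0,\tau]$ for every $\tau<T^*$.
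If $T^*<\infty$, then $\limsup_{t\to T^*}\|u(t)\|_\infty=\infty$.
\end{itemize}

Our estimates involve a convex function $\Phi$ and an upper barrier $b$.
\begin{definition}
\label{def:3.1}
Let $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ be convex and strictly increasing, with $\Phi(0)=0$.
Let $b:(0,T)\to(0,\infty)$ be continuous and non-increasing, with $b(+0)=\infty$.
The pair $(\Phi,b)$ is called admissible if the following hold.
\begin{itemize}
\item[{\rm(H1)}] There are $1\le\beta\le q$ with $\kappa_\beta>0$ such that $\beta\Phi(\xi)\le\xi\Phi'(\xi)\le q\Phi(\xi)$ for $\xi>0$.
\item[{\rm(H2)}] The function $t\,b(t)^{p-1}$ is non-decreasing and at most $1$.
\item[{\rm(H3)}] $\Phi''(\xi)\ge p^3\,t\,\xi^{p-2}\Phi'(\xi)$ whenever $0<t<T$ and $0<\xi\le b(t)$.
\end{itemize}
\end{definition}
Fix an admissible pair.
Until the end of the proof of Proposition~\ref{prop:4.1}, constants $C$ depend only on $N,m,p,\beta,q$.
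Integrating (H1), we get
\begin{equation}
\label{eq:doubling}
\lambda^q\Phi(\xi)\le\Phi(\lambda\xi)\le\lambda^\beta\Phi(\xi)\quad\mbox{for $0<\lambda\le1$ and $\xi\ge0$}.
\end{equation}
The diffusion length at time $t$ and height $b(t)$ is
$$
R(t):=\big(t\,b(t)^{m-1}\big)^{\frac12}.
$$
In both lemmas below, $0<\tau<T$ and $u$ is a smooth solution on $[0,\tau]$ such that
\begin{equation}
\label{eq:below}
\|u(t)\|_\infty\le b(t)\quad\mbox{for $0<t\le\tau$}.
\end{equation}

\begin{lemma}
\label{lem:3.1}
For $0<t\le\tau$ and $\sigma>0$,
$$
[\Phi(u(t))]_\sigma\le C[\Phi(u(0))]_\sigma+C\,\Phi\Big(\big(\tau/\sigma^2\big)^{\frac1{1-m}}\Big).
$$
\end{lemma}
{\bf Proof.}
\underline{Step 1.} For $t\ge0$ and $\xi>0$, define
$$
S(t,\xi):=\big(\xi^{1-p}+(p-1)t\big)^{-\frac1{p-1}},\qquad H(t,\xi):=\Phi(S(t,\xi)).
$$
Then $S\le\xi$ and
$$
S_t=-S^p,\qquad S_\xi=(S/\xi)^p,\qquad S_{\xi\xi}=-p(p-1)\,t\,\xi^{p-1}S^{-1}S_\xi^2.
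$$
In particular,
\begin{equation}
\label{eq:H}
H(0,\xi)=\Phi(\xi),\qquad H_t+\xi^pH_\xi=0,\qquad 0\le H_\xi\le\Phi'(\xi).
\end{equation}
Suppose that $\xi\le b(t)$. By (H2), we have $(\xi/S)^{p-1}=1+(p-1)t\xi^{p-1}\le p$.
Hence \eqref{eq:doubling} and (H3), applied at the point $S\le b(t)$, yield
\begin{equation}
\label{eq:convex}
\Phi(\xi)\le CH(t,\xi),\qquad
H_{\xi\xi}\ge S_\xi^2\big(\Phi''(S)-p^3\,t\,S^{p-2}\Phi'(S)\big)\ge0.
\end{equation}
Put $A(t,\xi):=\int_0^\xi ms^{m-1}H_\xi(t,s)\,\dee s$.
From \eqref{eq:below}, \eqref{eq:H}, and \eqref{eq:convex} we obtain
\begin{equation}
\label{eq:entropy}
\partial_t\big(H(t,u)\big)=H_\xi\,\Delta u^m
=\Delta\big(A(t,u)\big)-mu^{m-1}H_{\xi\xi}|\nabla u|^2\le\Delta\big(A(t,u)\big).
\end{equation}

\noindent
\underline{Step 2.}
Let $k:=(\tau/\sigma^2)^{1/(1-m)}$.
By \eqref{eq:H}, we have $0\le A(t,\xi)\le\xi^m\Phi'(\xi)$, and the last function is increasing.
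Evaluating it at $\max\{u,k\}$ and using (H1) and \eqref{eq:convex}, we get
\begin{equation}
\label{eq:flux}
0\le A(t,u)\le qk^{m-1}\big(\Phi(u)+\Phi(k)\big)\le\frac{C\sigma^2}\tau\big(H(t,u)+\Phi(k)\big).
\end{equation}
For $z\in\RN$, let $\phi(x):=\sigma^{-N}(1+|x-z|^2/\sigma^2)^{-N}$.
Then $|\Delta\phi|\le C\sigma^{-2}\phi$, and $\phi\ge2^{-N}\sigma^{-N}$ on $B(z,\sigma)$.
Summing over cubes of side $\sigma$, we also have $\int f\phi\,\dee x\le C[f]_\sigma$ for $f\in\mathcal L$.
Set $Y(t):=\int H(t,u(t))\phi\,\dee x$.
We multiply \eqref{eq:entropy} by $\phi$ and integrate by parts twice,
which is allowed since $A(t,u)$ and its spatial derivatives up to order two are bounded. By \eqref{eq:flux},
$$
Y'(t)\le\frac C\tau\big(Y(t)+\Phi(k)\big),\qquad 0<t\le\tau.
$$
Therefore $Y(t)\le C(Y(0)+\Phi(k))\le C[\Phi(u(0))]_\sigma+C\Phi(k)$.
By \eqref{eq:convex}, the average of $\Phi(u(t))$ over $B(z,\sigma)$ is at most $CY(t)$, and the lemma follows.
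$\Box$

\begin{lemma}
\label{lem:3.2}
{\rm(1)} With $K:=(1+p-m)/(1-m)$, we have $t\,\partial_tu\le Ku$ in $\RN\times(0,\tau]$.
\newline
{\rm(2)} If $\|u(\tau)\|_\infty=b(\tau)$, then $b(\tau)\le C\sup_{0<t\le\tau}[u(t)]_{R(\tau)}$.
\end{lemma}
{\bf Proof.}
(1) Let $v:=\partial_tu/u$.
Differentiating the equation in $t$ gives $\partial_t(uv)=m\Delta(u^mv)+pu^pv$.
Expanding this and substituting $\Delta u^m=uv-u^p$, we find that $w:=tv$ satisfies
$$
\partial_tw-mu^{m-1}\Delta w-\frac{2m}u\nabla u^m\cdot\nabla w
=\frac wt\Big(1+(p-m)\,t\,u^{p-1}-(1-m)w\Big).
$$
Since $tu^{p-1}\le1$, the right-hand side is negative wherever $w>K$.
The function $w$ and the coefficients on the left are bounded, and $w(0)=0$.
So, for $M$ large and every $\epsilon>0$, the function $w-K-\epsilon e^{Mt}(1+|x|^2)$
cannot have a positive maximum on $\RN\times[0,\tau]$. Hence $w\le K$.

(2) Write $b=b(\tau)$ and $R=R(\tau)$, and put
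$$
W(x):=\frac2\tau\int_{\tau/2}^\tau u(x,t)^m\,\dee t.
$$
By (1), the function $t^{-K}u(x,t)$ is non-increasing in $t$, so $u(x,\tau)^m\le CW(x)$.
For $\tau/2\le t\le\tau$, conditions \eqref{eq:below} and (H2) give $u\le2^{1/(p-1)}b$ and $u^p\le u/t$. Thus
$$
\Delta W=\frac2\tau\Big(u(\tau)-u(\tau/2)-\int_{\tau/2}^\tau u^p\,\dee t\Big)\ge-\frac{Cb}\tau=-\frac{Cb^m}{R^2},
$$
and $W+Cb^mR^{-2}|x-z|^2$ is subharmonic for every $z\in\RN$.
Let $0<\lambda<1$.
The mean value inequality on $B(z,\lambda R)$, the concavity of $\xi^m$, and \eqref{eq:cover} give
$$
u(z,\tau)^m\le CW(z)\le C[W]_{\lambda R}+C\lambda^2b^m
\le C\Big(\lambda^{-N}\sup_{0<t\le\tau}[u(t)]_R\Big)^m+C\lambda^2b^m.
$$
The supremum over $z$ of the left-hand side is $b^m$. It remains to fix $\lambda$ with $C\lambda^2\le1/2$.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{thm:1.2}--\ref{thm:1.4}}
%%%%%%%%%%%%%%%%%%%%%%
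All three theorems are special cases of the next proposition.
Let $\rho_n(x):=n^N\rho(nx)$, where $0\le\rho\in C_c^\infty(\RN)$ and $\int\rho\,\dee x=1$.
We state the hypothesis in terms of $\rho_n*\mu$ so that it also makes sense for measures.
\begin{proposition}
\label{prop:4.1}
Let $T\in(0,\infty]$ and let $(\Phi,b)$ be admissible.
There is $\delta_*=\delta_*(N,m,p,\beta,q)\in(0,1)$ with the following property.
If $\mu\in\mathcal M$, $[\mu]_1<\infty$, and
\begin{equation}
\label{eq:small}
[\Phi(\rho_n*\mu)]_{R(s)}\le\delta_*\Phi(b(s))\quad\mbox{for all $s\in(0,T)$ and $n\ge1$},
\end{equation}
then \eqref{eq:P} has a solution $u$ such that
\begin{equation}
\label{eq:bounds}
\|u(t)\|_\infty\le b(t),\qquad[\Phi(u(t))]_{R(s)}\le C\Phi(b(s))
\end{equation}
for all $s,t\in(0,T)$.
\end{proposition}
{\bf Proof.}
Choose $T_n\in(0,T)$ increasing to $T$, and $d_n\in(0,1/n)$ with $\Phi(d_n)\le\delta_*\Phi(b(T_n))$.
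Put $\mu_n:=\rho_n*\mu+d_n$. By \eqref{eq:doubling} and \eqref{eq:small},
\begin{equation}
\label{eq:smalln}
[\Phi(\mu_n)]_{R(s)}\le C\delta_*\Phi(b(s))\quad\mbox{for $0<s\le T_n$}.
\end{equation}
Since $[\mu]_1<\infty$, fact (S) applies to $\mu_n$. Let $u_n$ be the resulting solution.

\smallskip\noindent
\underline{Step 1.} We show that $u_n$ exists on $[0,T_n]$ and satisfies \eqref{eq:bounds} for $s,t\in(0,T_n]$.

As $b(+0)=\infty$, we have $\|u_n(t)\|_\infty<b(t)$ for small $t$.
Suppose that equality holds for the first time at some $\tau\le T_n$, and let $L\ge1$.
Lemma~\ref{lem:3.2}\,(2), Jensen's inequality, and \eqref{eq:doubling} give the first inequality below.
The others follow from \eqref{eq:cover}, Lemma~\ref{lem:3.1} with $\sigma=LR(\tau)$, \eqref{eq:smalln}, and \eqref{eq:doubling}:
\begin{align*}
\Phi(b(\tau))
&\le C\sup_{0<t\le\tau}[\Phi(u_n(t))]_{R(\tau)}
\le CL^N\sup_{0<t\le\tau}[\Phi(u_n(t))]_{LR(\tau)}\\
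&\le CL^N[\Phi(\mu_n)]_{R(\tau)}+CL^N\Phi\big(L^{-\frac2{1-m}}b(\tau)\big)\\
&\le C\Big(L^N\delta_*+L^{-\frac{\kappa_\beta}{1-m}}\Big)\Phi(b(\tau)).
\end{align*}
Since $\kappa_\beta>0$, we can fix first $L$ large and then $\delta_*$ small so that this is a contradiction.
Hence $u_n$ stays below $b$ and, by (S), exists on $[0,T_n]$.

We turn to the second bound in \eqref{eq:bounds}.
For $t\ge s$ it holds because $u_n(t)\le b(t)\le b(s)$.
For $t\le s$ it follows from \eqref{eq:smalln} and Lemma~\ref{lem:3.1} with $\tau=s$ and $\sigma=R(s)$.

\smallskip\noindent
\underline{Step 2.} We bound the source term near $t=0$. Put
$$
\Lambda(t):=\int_{\{1<y<b(t)\}}\frac{y^{p-2}}{\Phi'(y)}\,\dee y.
$$
By (H3), every $t$ with $b(t)>y$ satisfies $t\le\Phi''(y)/(y^{p-2}\Phi'(y))$. So Fubini's theorem gives
$$
\int_0^T\Lambda(t)\,\dee t\le\int_1^\infty\frac{\Phi''(y)}{\Phi'(y)^2}\,\dee y\le\frac1{\Phi'(1)}<\infty.
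$$
If $2\le\xi\le b(t)$, then integrating only over $(\xi/2,\xi)$ and using (H1), we get
$\xi^p\le C\Lambda(t)\,\xi\Phi'(\xi)\le C\Lambda(t)\Phi(\xi)$.
Hence $u_n^p\le2^p+C\Lambda(t)\Phi(u_n)$.
By Step~1 with $s=T_1$, for each ball $B$ there is a constant $C_B$, independent of $n$ and $t$, such that
\begin{equation}
\label{eq:dominate}
\int_Bu_n(t)^p\,\dee x\le C_B(1+\Lambda(t))\quad\mbox{for $0<t\le T_n$}.
\end{equation}

\noindent
\underline{Step 3.} We pass to the limit.
Let $Q:=B\times(t_1,t_2)$ with $0<t_1<t_2<T$, and let $n$ be so large that $T_n\ge t_2$.
For $t_1\le t\le t_2$ we have $u_n\le b(t_1)$ and, by Lemma~\ref{lem:3.2}\,(1), $\partial_tu_n\le Kb(t_1)/t_1$.
Since $|\partial_tu_n|=2(\partial_tu_n)_+-\partial_tu_n$, the sequence $\partial_tu_n$ is bounded in $L^1(Q)$.
Next, we integrate the identity
$$
2m\,u_n^{m-1}|\nabla u_n|^2=-\partial_t(u_n^2)+\frac{2m}{m+1}\Delta u_n^{m+1}+2u_n^{p+1}
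$$
over $\RN\times(t_1,t_2)$ against a cut-off function of $x$.
As $u_n^{m-1}\ge b(t_1)^{m-1}$, this shows that $\nabla u_n$ is bounded in $L^2(Q)$.

Thus $u_n$ is bounded in $W^{1,1}(Q)$ for each such $Q$.
By Rellich's theorem, a subsequence converges almost everywhere in $\RN\times(0,T)$ to some $u\ge0$.
For almost every $t$, bounded convergence gives $u_n(t)\to u(t)$ in $L^p(B)$ for all balls $B$.
By \eqref{eq:dominate} and dominated convergence in $t$, we have $u_n\to u$ in $L^p_{\rm loc}(\RN\times[0,T))$.
Also $\int\psi\mu_n\,\dee x\to\int\psi\,\dee\mu$ for $\psi\in C_c(\RN)$. So $u$ solves \eqref{eq:P}.

By Fatou's lemma, \eqref{eq:bounds} holds for almost every $t$.
Being a solution that is bounded away from $t=0$, the function $u$ has a weakly-$*$ continuous representative $(0,T)\to L^\infty(\RN)$.
Since $\Phi$ is convex, both bounds are preserved under weak-$*$ limits, so they hold for every $t$.
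$\Box$

\medskip\noindent
{\bf Proofs of Theorems~\ref{thm:1.2}, \ref{thm:1.3}, and \ref{thm:1.4}.}
By Remark~\ref{rem:scaling}, we may assume that $T=1$, or that $T=\infty$ and $p>p_m$.
Constants now depend only on the parameters listed in the respective theorem.
With $a:=(p_m-1)/(p-1)$, define four functions by the following table.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 & \Psi(\xi) & \omega(\sigma) & h(t) & g(y)\\ \hline
p<p_m & \xi & \sigma^N & t^{-1/a} & 2-(1+y)^{1-a}\\
p=p_m & \Psi_\alpha(\xi) & \eta(\sigma) & (t\,\ell(t))^{-1} & (\log(e+y))^\alpha\\
p>p_m & \xi^\beta & \sigma^{2/(p-m)} & t^{-1} & y^{(\beta-1)/(p-1)}
\end{array}
$$
In each case the hypothesis of the theorem, with $\delta\le1$, implies $[\mu]_1<\infty$ and
\begin{equation}
\label{eq:hyp}
[\Psi(\rho_n*\mu)]_\sigma\le C\delta\,\Psi(1/\omega(\sigma))\quad\mbox{for $0<\sigma<T^\theta$}.
\end{equation}
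Indeed, if $p<p_m$, then the integral of $\rho_n*\mu$ over any unit ball is at most $\delta$.
If $p\ge p_m$, we use Jensen's inequality $\Psi(\rho_n*\mu)\le\rho_n*\Psi(\mu)$ and $\Psi(\delta\xi)\le\delta\Psi(\xi)$.
Since $C\Psi(\xi)\le\Psi(C\xi)$ for $C\ge1$, and since $h(t)^{1/(p-1)}=t^{-N/\kappa}$ when $p<p_m$,
it suffices to find a solution with
\begin{equation}
\label{eq:goal}
\|u(t)\|_\infty\le h(t)^{\frac1{p-1}},\qquad[\Psi(u(t))]_\sigma\le C\Psi(1/\omega(\sigma))
\end{equation}
for $0<t<T$ and $0<\sigma<T^\theta$. We apply Proposition~\ref{prop:4.1} to
$$
b(t):=(\epsilon h(t))^{\frac1{p-1}},\qquad\Phi(\xi):=\int_0^\xi g\big(s^{p-1}/\epsilon\big)\,\dee s,
$$
where $\epsilon\in(0,1)$ is fixed in the next step.

\smallskip\noindent
\underline{Step 1.} We check that $(\Phi,b)$ is admissible.
In each case $h$ is decreasing, $h(+0)=\infty$, and $th(t)$ is non-decreasing and at most $1$. This gives (H2).
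With $y=\xi^{p-1}/\epsilon$, condition (H3) reads
\begin{equation}
\label{eq:g}
\frac{g(y)}{g'(y)}\le\frac{p-1}{\epsilon p^3}\cdot\frac1t\quad\mbox{for $0<y\le h(t)$}.
\end{equation}
In the three cases, $g/g'$ is at most a constant times
$$
(1+y)^a,\qquad(e+y)\log(e+y),\qquad y,
$$
respectively. For $y\le h(t)$, each of these is at most $C/t$ with $C$ independent of $\epsilon$;
in the second case we use $\log(e+h(t))\le\ell(t)$.
So we can fix $\epsilon$ such that \eqref{eq:g} holds.

Since $g$ is increasing and $g(2y)\le Cg(y)$, the function $\Phi$ is convex and
$$
\Phi(\xi)\le\xi\Phi'(\xi)\le C\xi\Phi'(\xi/2)\le C\Phi(\xi).
$$
If $p\le p_m$, then $\kappa>0$, and this is (H1) with $\beta=1$.
If $p>p_m$, then $\Phi$ is a multiple of $\xi^\beta$, and (H1) holds with $q=\beta$.
In all cases,
\begin{equation}
\label{eq:equiv}
\Phi(\xi)\asymp\xi\,g\big(\xi^{p-1}/\epsilon\big)\asymp\Psi(\xi)\quad\mbox{for $\xi>0$}.
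\end{equation}

\noindent
\underline{Step 2.} We claim that
\begin{equation}
\label{eq:match}
b(t)\asymp1/\omega(R(t))\quad\mbox{for $0<t<T$}.
\end{equation}
From $R^2=tb^{m-1}$ we compute, in the three cases,
$$
R^2b^{\frac2N}=\epsilon^a,\qquad R^2b^{\frac2N}=\epsilon/\ell(t),\qquad R^2b^{p-m}=\epsilon,
$$
respectively. This proves \eqref{eq:match} for $p\ne p_m$.
For $p=p_m$ we also need $\ell(R(t))\asymp\ell(t)$, which holds because
$R(t)^2=t\,(t\ell(t)/\epsilon)^{(1-m)/(p-1)}$ lies between $t^{2\theta}$ and $Ct$.

The function $R$ is increasing and maps $(0,T)$ onto an interval $(0,R_*)$.
Here $R_*=\infty$ if $T=\infty$, and $1\le R_*\le C$ if $T=1$.
In the latter case, \eqref{eq:cover} extends \eqref{eq:hyp} to all $\sigma<R_*$.
By \eqref{eq:doubling}, \eqref{eq:equiv}, and \eqref{eq:match}, we have $\Phi(b(s))\asymp\Psi(1/\omega(R(s)))$.
Hence \eqref{eq:hyp} implies \eqref{eq:small} when $\delta$ is small, and \eqref{eq:bounds} implies \eqref{eq:goal}.
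This proves Theorems~\ref{thm:1.2}\,(1), \ref{thm:1.3}, and~\ref{thm:1.4}.

In Theorem~\ref{thm:1.2}\,(2), necessity follows from Proposition~\ref{prop:2.1} and \eqref{eq:cover}.
Conversely, if $\sup_z\mu(B(z,1))<\infty$, then the hypothesis of part (1) holds for small $T$, because $N-2/(p-m)<0$.
$\Box$

\medskip\noindent
{\bf Proof of Corollary~\ref{cor:1.1}.}
For $\gamma>0$, integration in polar coordinates gives
\begin{equation}
\label{eq:polar}
\int_{B(0,\sigma)}|x|^{-N}\ell(|x|)^{-\gamma-1}\,\dee x\asymp\ell(\sigma)^{-\gamma}\quad\mbox{for $0<\sigma<1$}.
\end{equation}
So $\mu_c(B(0,\sigma))\asymp c\,\ell(\sigma)^{-N/2}$ if $p=p_m$, while $\mu_c(B(0,\sigma))\asymp c\,\sigma^{N-2/(p-m)}$ if $p>p_m$.
If a solution exists for some $T$, then letting $\sigma\to+0$ in \eqref{eq:nec} gives $c\le C(N,m,p)$.

If $p>p_m$, choose $\beta$ with $\max\{1,N(1-m)/2\}<\beta<N(p-m)/2$.
Since $\mu_c$ is radially decreasing, $[\mu_c^\beta]_\sigma=Cc^\beta\sigma^{-2\beta/(p-m)}$ for all $\sigma>0$.
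So Theorem~\ref{thm:1.4} applies with $T=\infty$ when $c$ is small.

If $p=p_m$, let $0<\alpha<N/2$ and $c\le1$.
Then $\Psi_\alpha(\mu_c)\le Cc\,|x|^{-N}\ell(|x|)^{\alpha-N/2-1}$,
and the right-hand side is comparable to a radially decreasing function. By \eqref{eq:polar},
$$
[\Psi_\alpha(\mu_c)]_\sigma\le Cc\,\sigma^{-N}\ell(\sigma)^{\alpha-\frac N2}\le Cc\,\Psi_\alpha(1/\eta(\sigma))\quad\mbox{for $0<\sigma<1$}.
$$
As $\delta^{1+\alpha}\Psi_\alpha(\xi)\le\Psi_\alpha(\delta\xi)$ for $\delta\le1$,
Theorem~\ref{thm:1.3} applies with $T=1$ once $Cc\le\delta^{1+\alpha}$.
$\Box$

\end{document}
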